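# The Larman–Rogers–Seidel–Nozaki theorem via Bézout's identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nozaki proved that certain ratios formed from the distances of a large Euclidean $s$-distance set are integers of bounded size. We give a short, self-contained proof that uses no eigenvalues, algebraic numbers or graph theory, and has no case distinction. Integrality comes from Bézout's identity, and the bound from one application of Cauchy–Schwarz. Two optional refinements give a version that, for $s=2$, contains both Neumaier's sharp threshold and the original bound of Larman, Rogers and Seidel.

## 1. Introduction

Throughout, $d\ge1$, $s\ge2$, and $\alpha_1,\dots,\alpha_s$ are distinct positive numbers. Let $X\subset\mathbb R^d$ be a finite set in which every distance between distinct points is one of the $\alpha_j$. We do not require that every $\alpha_j$ occurs. Put
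$$
k_i=\prod_{j\ne i}\frac{\alpha_j^2}{\alpha_j^2-\alpha_i^2},\qquad
m=\binom{d+s-1}{s-1},\qquad
N=\binom{d+s-1}{s-1}+\binom{d+s-2}{s-2}.
$$

**Theorem 1.** *If $|X|\ge 2N$, then every $k_i$ is an integer and $(2k_i-1)^2\le 2N-1$. In particular,*
$$
|k_i|\le U(N):=\left\lfloor \frac12+\sqrt{\frac{N^2}{2N-2}+\frac14}\right\rfloor .
$$

With the bound $U(N)$, this is the main theorem of Nozaki [6, Theorem 3.1]. The bound $(2k_i-1)^2\le 2N-1$ is slightly stronger.

### Previous results

For $s=2$ and $\alpha_1<\alpha_2$, Larman, Rogers and Seidel [4] proved that if $|X|\ge 2d+4$, then $k_1$ is an integer and $k_1\le\frac12+\sqrt{d/2}$. Neumaier [5] showed that $|X|\ge2d+2$ suffices for integrality, and that $2d+1$ does not in general.

Nozaki's proof for general $s$ is spectral. A dimension formula from [2] shows that $-k_i$ is an eigenvalue of high multiplicity of the graph of pairs at distance $\alpha_i$. The proof then has three parts.

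1. An irrational eigenvalue has an algebraic conjugate of the same multiplicity, and a rational algebraic integer is an integer. This gives integrality when $|X|>2N$.
2. To reach $|X|=2N$, one distinguishes whether the graph is a disjoint union of cliques. If it is not, one uses the theorem that a connected graph of diameter at least two has at least three distinct eigenvalues.
3. The bound comes from an estimate for a multiple eigenvalue of the Seidel matrix of the graph.

Nozaki later gave a shorter form of part 1, in greater generality [7, Theorem 4.1]. It again uses algebraic conjugates. It needs $|X|\ge 2N+1$ to conclude that $k_i\in\mathbb Z$, and it gives no bound on $k_i$.

A preprint of Yeh and Yu [9] states Nozaki's theorem with $m$ in place of $N$. Its proof invokes Nozaki's key lemma, which contains parts 1–3, so it is not a simplification. Its additional step also has a gap: it asserts the linear independence of $|X|\ge2m$ polynomials that lie in a space of dimension $N<2m$. We do not use that result.

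### What is new

The main contribution is Step 2 below, which replaces parts 1 and 2 by one paragraph. If $k_i\notin\mathbb Z$, Bézout's identity produces $N+1$ independent vectors in a space of dimension at most $N$. The threshold $2N$ arises from counting linear equations, so $|X|=2N$ is no longer a special case. I have not found this argument in the literature.

The matrix $M$ below is Nozaki's. Step 1 reproves the dimension bound of Bannai and Bannai [2]. Step 3 uses the same $\pm1$ normalization as [6], but replaces the eigenvalue estimate by a direct proof of the standard trace–rank inequality (see [1]).

Section 2 is the whole proof of Theorem 1 and relies on none of these references. Section 3, which is not needed for Theorem 1, proves the following strengthening.

**Theorem 2.** *Let $n=|X|$.*

*(a) If $n\ge 2N-2$, then every $k_i$ is an integer.*

*(b) If $n>m$, then $\displaystyle\Big(\sum_{i=1}^s|k_i|\Big)^2\le\frac{m(n-1)}{n-m}$.*

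## 2. Proof of Theorem 1

Discard points so that $|X|=2N$. Fix $i$, write $k=k_i$, and put
$$
p_i(t)=\prod_{j\ne i}\frac{\alpha_j^2-t}{\alpha_j^2-\alpha_i^2},
\qquad
M=\big(p_i(\|x-y\|^2)\big)_{x,y\in X}.
$$
We have $p_i(0)=k$, $p_i(\alpha_i^2)=1$, and $p_i(\alpha_j^2)=0$ for $j\neq i$. Hence
$$
M=kI+A,
$$
where $A$ is a $0/1$ matrix with zero diagonal. Let $\mathbf 1\in\mathbb R^X$ be the all-ones vector.

**Step 1. The vector $\mathbf 1$ and the columns of $M$ span a space $W$ of dimension at most $N$.**

For $y\in\mathbb R^d$ put $z=(y_1,\dots,y_{d-1},\|y\|^2)$. For fixed $x$, the quantity $\|x-y\|^2$ is affine in $(z,y_d)$, so $p_i(\|x-y\|^2)$ is a polynomial of degree at most $s-1$ in $(z,y_d)$. Substituting $y_d^2=z_d-z_1^2-\dots-z_{d-1}^2$ does not raise the degree. So each column of $M$, like $\mathbf 1$, is a function of $y$ of the form
$$
g(z)+y_d\,h(z),\qquad \deg g\le s-1,\quad \deg h\le s-2. \tag{1}
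$$
The polynomials $g$ and $h$ have $N$ coefficients in total.

**Step 2. The number $k$ is an integer.**

Suppose not. We choose $v_1,\dots,v_N\in\mathbb Z^X$ so that the vectors $\mathbf 1,Mv_1,\dots,Mv_N\in W$ are linearly independent, contradicting Step 1.

Let $v_1,\dots,v_r$ be already chosen, where $0\le r<N$. The $2r+1$ vectors
$$
\mathbf 1,\quad v_1,\ Av_1,\quad\dots,\quad v_r,\ Av_r
$$
have integer entries, and $2r+1<2N=|X|$. So some nonzero $u\in\mathbb Z^X$ is orthogonal to all of them. Divide $u$ by the greatest common divisor of its entries. By Bézout's identity there is $v_{r+1}\in\mathbb Z^X$ with $u\cdot v_{r+1}=1$. Now $u$ is orthogonal to $\mathbf 1,Mv_1,\dots,Mv_r$, whereas
$$
u\cdot Mv_{r+1}=k+u\cdot Av_{r+1}\ne0,
$$
because $u\cdot Av_{r+1}$ is an integer and $k$ is not. Thus $Mv_{r+1}$ lies outside the span of $\mathbf 1,Mv_1,\dots,Mv_r$, as required.

**Step 3. The number $c=2k-1$ satisfies $c^2\le 2N-1$.**

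For $x\in X$, let $f_x\in W$ be twice column $x$ of $M$, minus $\mathbf 1$. Its entry at $x$ is $c$, and its other $2N-1$ entries are $\pm1$. If $(e_j)$ is an orthonormal basis of $W$, then Cauchy–Schwarz gives
$$
c^2=\Big(\sum_j (f_x\cdot e_j)\,e_j(x)\Big)^2\le (c^2+2N-1)\sum_j e_j(x)^2 .
$$
Summing over $x$ gives $2Nc^2\le(c^2+2N-1)N$, that is, $c^2\le 2N-1$.

Finally, the integer $|k|$ is at most $\frac12+\frac{|c|}2\le\frac12+\sqrt{N/2}$. Since $N/2\le N^2/(2N-2)$, we get $|k|\le U(N)$. $\qquad\blacksquare$

**Remark.** If $X$ lies on the unit sphere, then $z_d$ is constant, and (1) has only $\binom{d+s-2}{s-1}+\binom{d+s-3}{s-2}$ coefficients. The proof works with this number in place of $N$, which gives Nozaki's spherical theorem [6, Theorem 5.1].

## 3. Proof of Theorem 2

**(a)** Discard points so that $|X|=2N-2$, and keep the notation of Section 2. Step 1 holds for $X$ of any size.

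Suppose that $k$ is irrational. Run the construction of Step 2 for $0\le r<N-1$, now taking $v_{r+1}=u$. This works because $2r+1<|X|$ and
$$
u\cdot Mu=k\,(u\cdot u)+u\cdot Au\ne0 .
$$
We obtain $N$ independent vectors $\mathbf 1,Mv_1,\dots,Mv_{N-1}$, with $v_j\cdot\mathbf 1=0$ for every $j$.

In the expression (1) constructed for column $x$, the coefficient of $z_d^{s-1}$ is the leading coefficient of $p_i$, whatever $x$ is. This term therefore cancels in each $Mv_j$. So our $N$ independent vectors lie in the span of the other $N-1$ monomials of (1), a contradiction.

Hence $k$ is rational. Since $N\ge3$, the rational matrix $M$ has rank at most $N<|X|$. So $Mu=0$ for some integer vector $u$ whose entries have greatest common divisor $1$. Choose an integer vector $v$ with $v\cdot u=1$. Then $k=-v\cdot Au\in\mathbb Z$.

**(b)** We use the degree-splitting idea of Croot, Lev and Pach [3], which Petrov and Pohoata [8] applied to distance sets. Put
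$$
q=\sum_i\operatorname{sign}(k_i)\,p_i,\qquad c=q(0)=\sum_i|k_i|.
$$
The matrix $\big(q(\|x-y\|^2)\big)_{x,y\in X}$ equals $cI+T$, where $T$ has zero diagonal and all other entries $\pm1$.

The polynomials of degree at most $s-1$ on $\mathbb R^d$ form a space of dimension $m$. Choose a subspace of $\mathbb R^X$ of dimension $n-m$ orthogonal to their restrictions to $X$, and let $Q$ be the orthogonal projection onto it. Write $\langle B,C\rangle=\sum_{x,y}B_{xy}C_{xy}$.

Every monomial of $q(\|x-y\|^2)$ has total degree at most $2s-2$, so it has degree at most $s-1$ in $x$ or in $y$. Therefore $\langle Q,cI+T\rangle=0$, that is, $\langle Q,T\rangle=-c(n-m)$. For $R=Q-\frac{n-m}{n}I$ we thus have
$$
\langle R,T\rangle=-c(n-m),\qquad
\langle R,R\rangle=\frac{m(n-m)}n,\qquad
\langle T,T\rangle=n(n-1).
$$
Cauchy–Schwarz gives $c^2(n-m)^2\le m(n-m)(n-1)$, which is the claim. $\qquad\blacksquare$

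**Consequences.** The polynomial $\sum_i p_i$ has degree at most $s-1$ and equals $1$ at $s$ points, so $\sum_i k_i=1$. Hence $|2k_i-1|\le\sum_j|k_j|$. For $n\ge 2m$, part (b) now gives
$$
(2k_i-1)^2\le m+\frac{m(m-1)}{n-m}\le 2m-1,
$$
and the last inequality is strict when $n>2m$.

For $s=2$ we have $2N-2=2m=2d+2$, so part (a) gives Neumaier's threshold. If $n>2d+2$, the integer $(2k_1-1)^2$ is at most $2d$, which is the Larman–Rogers–Seidel bound. Equality holds in (b) for the ten edge midpoints of a regular simplex in $\mathbb R^4$, where $m=5$ and $(k_1,k_2)=(2,-1)$.

For $s\ge3$, we make no claim about integrality in the range $2m\le n<2N-2$ considered in [9].
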